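\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Roman{theorem}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fC}{\mathfrak C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Op}{\mathsf{Op}^G_{\mathfrak C}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Inj}{\mathsf{Inj}}
\newcommand{\sk}{\mathrm{sk}}

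\title{Existence of model structures on equivariant operads\\ with fixed colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonventre and Pereira built model structures on equivariant operads with a fixed set of colors under five hypotheses on the enriching category. We replace four of them, including the cofibrancy of symmetric pushout powers, by one weaker axiom. We show that this axiom is also necessary, given a gluing condition that cannot be omitted. The axiom holds for symmetric spectra, and for some model of every presentably symmetric monoidal $\infty$-category. We also build model structures on equivariant spectral operads whose weak equivalences are the genuine ones.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the homotopy theory of \emph{equivariant operads with norm maps}. For a finite group $G$, the $n$-th level of an operad in $G$-spaces carries an action of $G\times\Sigma_n$. By work of Blumberg and Hill \cite{BH15}, the norm maps on its algebras are parametrized by the fixed points of the \emph{graph subgroups}, i.e.\ those $\Gamma\le G\times\Sigma_n$ with $\Gamma\cap\Sigma_n=1$. Model structures which detect these fixed points were built for single-colored operads in \cite{BP21,GW18}, and for operads with any fixed $G$-set of colors by Bonventre and Pereira in \cite{BP22}.

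We recall the latter result, identifying $\Sigma_n^{op}$ with $\Sigma_n$ by inversion. A \emph{$(G,\Sigma)$-family} $\F$ consists of a family $\F_n$ of subgroups of $G\times \Sigma_n$ for each $n\ge0$. Write $\Op(\V)$ for the category of $G$-equivariant operads in $\V$ with $G$-set of colors $\fC$. In the \emph{$\F$-model structure} on $\Op(\V)$, if it exists, a map $\O\to\P$ is a weak equivalence (resp.\ fibration) exactly when
\[
\O(\vec C)^\Lambda\to\P(\vec C)^\Lambda
\]
is one in $\V$, for all profiles $\vec C=(\mathfrak c_1,\dots,\mathfrak c_n;\mathfrak c_0)$ and all $\Lambda\in\F_n$ stabilizing $\vec C$. By \cite[Thm.~I]{BP22} it exists for finite $G$ under these hypotheses:
\begin{enumerate}[(i)]
\item $\V$ is cofibrantly generated, by sets $I,J$ of maps with small domains;
\item for each finite group $K$, the category $\V^K$ has the model structure created by all fixed point functors;
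\item $\V$ is a closed symmetric monoidal model category whose unit is cofibrant;
\item for each finite $K$, relative cell complexes on the maps $Z\otimes j$, with $Z\in\V^K$ and $j\in J$, are weak equivalences in $\V^K$;
\item the pushout power $f^{\square n}$ of a (trivial) cofibration $f$ is a (trivial) cofibration in $\V^{\Sigma_n}$, for $n\geq1$.
\end{enumerate}

Three problems are raised in \cite[\S1.2]{BP22}. The first is to find a workable substitute for (v), which is identified there as the main reason why few examples are known. The second is to treat symmetric spectra, where (iii) and (v) fail. The third is to obtain a version for spectra in which the weak equivalences are the genuine equivariant stable equivalences. We solve all three as far as the existence of the model structures is concerned.

\subsection{Main Results}

Throughout, $\V$ is a closed symmetric monoidal category with a model structure satisfying (i). No compatibility between the two structures is assumed unless stated. Groups are discrete, and $\otimes_{\Sigma_n}$ denotes the orbits of the diagonal action. A map in $\V^K$ is a \emph{$K$-equivalence} if it is a weak equivalence on $L$-fixed points for all $L\le K$.

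\begin{definition}\label{AXIOM}
For a group $K$, consider the class of maps in $\V^K$
\[
\cS_K=\{\,Z\otimes_{\Sigma_n}j^{\square n}\mid n\ge1,\ j\in J,\ Z\in\V^{K\times\Sigma_n}\,\},
\]
where $K$ acts only on $Z$. We say that $\V$ satisfies the \emph{$K$-symmetric monoid axiom} if all relative $\cS_K$-cell complexes are $K$-equivalences.

We call $\V$ \emph{tame} if, for each finite $K$, every relative cell complex built from maps in $\cS_K$ \emph{that are $K$-equivalences} is a $K$-equivalence.
\end{definition}

Tameness is only a gluing condition. It holds in the usual examples, including ones in which operads have no model structure (Example \ref{TAME}).

\begin{theorem}\label{THMI}
\begin{enumerate}[(1)]
\item Let $G$ be any group, $\fC$ a $G$-set and $\F$ a $(G,\Sigma)$-family. If $\V$ satisfies the $\Lambda$-symmetric monoid axiom for all $\Lambda\in\F$, then the $\F$-model structure on $\Op(\V)$ exists.
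\item If $\V$ is tame, the following are equivalent.
\begin{enumerate}[(a)]
\item $\V$ satisfies the $K$-symmetric monoid axiom for all finite $K$.
\item The $\F$-model structure on $\Op(\V)$ exists for all finite $G$, all $\fC$ and all $\F$.
\item It exists for all finite $G$ when $\F$ is the family of graph subgroups and $\fC$ consists of two $G$-fixed colors.
\item For all finite $K$, $n\ge1$, $Z\in\V^{K\times\Sigma_n}$ and $A\to B$ in $J$, the map
\[
(Z\otimes_{\Sigma_n}A^{\otimes n})^K\to(Z\otimes_{\Sigma_n}B^{\otimes n})^K
\]
is a weak equivalence.
\end{enumerate}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d) do not require tameness.
\end{enumerate}
\end{theorem}

Hypotheses (i)--(v) imply (a), by Proposition \ref{COMPARE}, so Theorem \ref{THMI} contains \cite[Thm.~I]{BP22}. The next two results show that the extension is strict.

Let $\Sp$ be the category of symmetric spectra in simplicial sets, with the positive flat (or positive $S$) stable model structure \cite{Shi04}. For $\Lambda\le G\times\Sigma_n$, put $\Lambda_0=\Lambda\cap\Sigma_n$ and $\bar\Lambda=\Lambda/\Lambda_0\le G$.

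\begin{theorem}\label{THMII}
\begin{enumerate}[(1)]
\item $\Sp$ satisfies the $K$-symmetric monoid axiom for every group $K$. Hence the $\F$-model structure on $\Op(\Sp)$ exists for all $G$, $\fC$ and $\F$.
\item Let $G$ be finite. For all $\fC$ and $\F$ there is a model structure on $\Op(\Sp)$ in which $\O\to\P$ is a weak equivalence (resp.\ fibration) exactly when
\[
\O(\vec C)^{\Lambda_0}\to\P(\vec C)^{\Lambda_0}
\]
is one in Hausmann's genuine positive flat stable model structure on $\Sp^{\bar\Lambda}$, for all $\vec C$ and all $\Lambda\in\F$ stabilizing $\vec C$.
\end{enumerate}
\end{theorem}

For the family of graph subgroups, the weak equivalences in (2) are thus the maps such that $\O(\vec C)\to\P(\vec C)$ is a genuine $\Gamma$-equivariant stable equivalence for each graph subgroup $\Gamma$ stabilizing $\vec C$. For general $\F$ one cannot use genuine $\Lambda$-spectra instead (Remark \ref{NONGRAPH}).

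Lastly, if one is free to change the model, then no hypothesis beyond presentability is needed.

\begin{theorem}\label{THMIII}
Every presentably symmetric monoidal $\infty$-category is presented by a combinatorial symmetric monoidal model category $\V$ such that the $\F$-model structure on $\Op(\V)$ exists for all $G$, $\fC$ and $\F$.
\end{theorem}

\begin{remark}
The case $n=1$ of our axiom is the global monoid axiom (iv) of \cite{BP22}, which extends the monoid axiom of \cite{SS00}. For $K=1$, the maps in $\cS_K$ appear in the sufficient conditions for admissibility of Pavlov--Scholbach \cite{PS18} and White--Yau \cite{WY18}.

Non-equivariant forms of Theorem \ref{THMII} are in \cite{GV12,PS19}; see also \cite{Har09}. The model in Theorem \ref{THMIII} is that of Nikolaus--Sagave \cite{NS17}, who show that algebras over simplicial operads in it have model structures; see also \cite{BC20}. What is needed beyond these results is control of fixed points.
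\end{remark}

\begin{remark}
We do not extend the underlying cofibrancy result \cite[Thm.~II]{BP22}. Nor do we claim that the homotopy theory of operads in Theorem \ref{THMIII} is independent of the model $\V$.
\end{remark}

\subsection{Examples}

Besides the categories listed in \cite[\S1.2]{BP22}, Theorem \ref{THMI} applies to those in Theorems \ref{THMII} and \ref{THMIII}. Two further examples show that its statement cannot be simplified in the obvious ways.

Example \ref{SIGN} satisfies (i)--(iv) and the axiom for the trivial group, so its non-equivariant operads have their usual model structure. Yet the graph subgroup model structure does not exist when $G$ has order two. Thus the equivariant form of the axiom is needed.

Example \ref{POSET} is a combinatorial symmetric monoidal model category with cofibrant unit which satisfies (b), but not even the ordinary monoid axiom. Thus Theorem \ref{THMI}(2) is false without tameness.

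\subsection{Outline}

In \S\ref{PRE} we rewrite the filtration of \cite{BP22} for the cells that occur in practice. In \S\ref{EHT} we study the axiom, and \S\ref{MODEL} proves Theorem \ref{THMI} and gives the two counterexamples. In \S\ref{POS} we compute the fixed points of symmetric powers of positive cofibrations, and deduce Theorems \ref{THMII} and \ref{THMIII}.

\section{Preliminaries}\label{PRE}

\subsection{Equivariant colored operads}

Fix $G$ and $\fC$. Let $\G$ be the groupoid whose objects are the profiles and whose arrows $\vec C\to\vec D$ are the elements of $G\times\Sigma_n$ carrying $\vec C$ to $\vec D$. It has a projection $\G\to G$. By \cite[\S3]{BP22}, equivariant symmetric sequences form the category $\V^\G$, and $\Op(\V)$ is the category of algebras over a monad $\FF$ on $\V^\G$. The object $\FF X(\vec C)$ is the colimit of $\bigotimes_vX(T_v)$ over the groupoid of colored trees $T$ whose leaves and root are identified with $\vec C$. Here $T_v$ is the profile of the vertex $v$. The monad preserves filtered colimits and reflexive coequalizers. Hence $\Op(\V)$ is bicomplete, and its filtered colimits are computed in $\V^\G$.

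For $S\colon\G\to\Set$ and $W\in\V^G$, let $S\cdot W\in\V^\G$ be the levelwise copower with the diagonal action. If $\Lambda$ stabilizes $\vec C$ and $S_{\vec C,\Lambda}=\G(\vec C,-)/\Lambda$, then
\begin{equation}\label{ADJ}
\V^\G(S_{\vec C,\Lambda}\cdot W,X)\cong\V^\Lambda(W,X(\vec C)),
\end{equation}
where $\Lambda$ acts on $W$ through $G$.

We use Kan's transfer theorem \cite[Thm.~11.3.2]{Hir03}, applied to a product of model categories, in the following form.

\begin{proposition}\label{KAN}
Let $L_a\colon\mathcal M_a\rightleftarrows\mathcal N\colon U_a$ be a set of adjunctions, with $\mathcal N$ bicomplete and each $\mathcal M_a$ cofibrantly generated by $I_a,J_a$. Suppose that the maps in $L_aI_a$ and $L_aJ_a$ have small domains, and that each $U_b$ sends relative $(\bigcup_aL_aJ_a)$-cell complexes to weak equivalences. Then $\mathcal N$ has a model structure whose weak equivalences and fibrations are jointly created by the $U_a$.
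\end{proposition}

\subsection{Free extensions of operads}

The next lemma is proved in \cite[\S5.2 and App.~A]{BP22}. It is purely categorical, and the proof does not use finiteness of $G$. It involves groupoids $\mathcal T_n$ whose objects are certain colored trees, with vertices partitioned into a set $V^{ac}$ of active vertices and a set $V^{in}$ of exactly $n$ inert vertices. An arrow is an element of $G$ together with an isomorphism of trees which changes colors by that element. Recording the colors of the leaves and root gives a functor $\ell\colon\mathcal T_n\to\G$ over $G$.

\begin{lemma}[Bonventre--Pereira]\label{BPFILT}
Let $u$ be a map in $\V^\G$ and $\O\to\P$ a pushout of $\FF u$ in $\Op(\V)$. In $\V^\G$, this map is the composite of a sequence $\O=\O_0\to\O_1\to\cdots$, where $\O_{n-1}\to\O_n$ is a pushout of the left Kan extension $\ell_!w_n$ of the map in $\V^{\mathcal T_n}$ given by
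\[
w_n(T)=\Big(\bigotimes_{v\in V^{ac}(T)}\O(T_v)\Big)\otimes\mathop{\square}_{v\in V^{in}(T)}u(T_v).
\]
\end{lemma}

When $u$ is a copower of a single map, the trees and their isotropy can be absorbed into one coefficient object. This is why Definition \ref{AXIOM} involves only the generators $j$, with trivial action.

\begin{lemma}\label{FILT}
Let $S\colon\G\to\Set$, let $j$ be a map in $\V^G$, and let $\O\to\P$ be a pushout of $\FF(S\cdot j)$. If $\Lambda$ stabilizes $\vec D$, then $\O(\vec D)\to\P(\vec D)$ is a countable composite in $\V^\Lambda$ of pushouts of maps
\[
Z_n\otimes_{\Sigma_n}j^{\square n},\qquad n\ge1,\quad Z_n\in\V^{\Lambda\times\Sigma_n}.
\]
Here $\Lambda$ acts on each factor of $j^{\square n}$ through $G$.
\end{lemma}

\begin{proof}
Define $Y\colon\mathcal T_n\to\V^{\Sigma_n}$ by
\[
Y(T)=\Big(\mathrm{Bij}(\{1,\dots,n\},V^{in}(T))\times\prod_{v\in V^{in}(T)}S(T_v)\Big)\cdot\bigotimes_{v\in V^{ac}(T)}\O(T_v),
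\]
with $\Sigma_n$ acting on the set of bijections. The pushout product preserves coproducts of arrows in each variable. So for $u=S\cdot j$ we have $w_n(T)\cong Y(T)\otimes_{\Sigma_n}j^{\square n}$, naturally in $T$, where $\mathcal T_n$ acts on $j$ through $G$.

For any $W\in\V^\G$ one has $\ell_!(Y\otimes\ell^*W)\cong(\ell_!Y)\otimes W$. Indeed, the left side at $\vec D$ is the colimit of $Y(T)\otimes W(\ell T)$ over the arrows $\ell T\to\vec D$, and each of these arrows identifies $W(\ell T)$ with $W(\vec D)$. Since $\ell_!$ also commutes with orbits, $\ell_!w_n\cong(\ell_!Y)\otimes_{\Sigma_n}j^{\square n}$. Take $Z_n=(\ell_!Y)(\vec D)$.
\end{proof}

\section{Equivariant homotopy theory}\label{EHT}

This section compares our axiom with the hypotheses of \cite{BP22} and with condition (d), and then gives a test for tameness.

\subsection{The symmetric monoid axiom}

\begin{proposition}\label{COMPARE}
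Hypotheses (i), (ii), (iv) and the trivial cofibration half of (v) imply the $K$-symmetric monoid axiom for all finite $K$.
\end{proposition}

\begin{proof}
By (i), (ii) and (v), the map $j^{\square n}$ is a retract of a relative cell complex on the maps $\Sigma_n/L\cdot j'$, with $L\le\Sigma_n$ and $j'\in J$. The functor $Z\otimes_{\Sigma_n}-\colon\V^{\Sigma_n}\to\V^K$ preserves colimits and sends such a map to $(Z/L)\otimes j'$. Hence every relative $\cS_K$-cell complex is a retract of a relative cell complex as in (iv).
\end{proof}

\begin{proposition}\label{POWERS}
If $\V$ is tame, condition (d) of Theorem \ref{THMI} implies condition (a).
\end{proposition}

\begin{proof}
By tameness it is enough to show that each $Z\otimes_{\Sigma_n}j^{\square n}$ is a $K$-equivalence. We use induction on $n$. Write $j\colon A\to B$. Filtering the $n$-cube by the number of factors $B$ gives the standard factorization
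\[
A^{\otimes n}=Q_0\to Q_1\to\dots\to Q_n=B^{\otimes n}
\]
in $\V^{\Sigma_n}$ (see e.g.\ \cite[\S4]{Har09}). The map $Q_{r-1}\to Q_r$ is a pushout of $\Sigma_n\cdot_{\Sigma_{n-r}\times\Sigma_r}(A^{\otimes(n-r)}\otimes j^{\square r})$, and the last map is $j^{\square n}$. After applying $Z\otimes_{\Sigma_n}-$, the $r$-th map is a pushout of
\[
(Z\otimes_{\Sigma_{n-r}}A^{\otimes(n-r)})\otimes_{\Sigma_r}j^{\square r}\in\cS_K.
\]
For $r<n$ it is a $K$-equivalence, by induction and tameness. The whole composite is a $K$-equivalence, by (d) for the subgroups of $K$. So the last map is one too.
\end{proof}

\subsection{Tameness}

Call $\V$ \emph{setlike} if it has a conservative functor to a power of $\Set$ which preserves connected limits and connected colimits. Presheaf categories, their slices, their pointed versions and $\Sp$ are setlike. Call a class of maps \emph{cellular} if it is closed under pushouts and transfinite composites.

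\begin{lemma}\label{SETLIKE}
Let $\V$ be setlike and $K$ any group. Then orbits and fixed points preserve monomorphisms. Moreover, fixed points preserve pushouts along monomorphisms and transfinite composites of monomorphisms. Consequently, if the monic weak equivalences are cellular, so are the monic $K$-equivalences.
\end{lemma}

\begin{proof}
The first two assertions reduce to $K$-sets, where every monomorphism is the inclusion of a coproduct summand. The third follows by applying them to the subgroups of $K$.
\end{proof}

\begin{remark}\label{LOCAL}
Suppose that pushouts along monomorphisms and transfinite composites of monomorphisms are homotopy colimits in a setlike model category. They then remain homotopy colimits in any left Bousfield localization. So the monic weak equivalences of the localization are cellular.
\end{remark}

\begin{example}\label{TAME}
By Lemma \ref{SETLIKE}, a setlike monoidal model category is tame if its monic weak equivalences are cellular and every $Z\otimes-$ sends cofibrations to monomorphisms. This covers all cartesian model structures on presheaf categories whose cofibrations are the monomorphisms. It also covers the projective and flat stable structures on symmetric spectra, positive or not.

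Chain complexes over any commutative ring, with the projective model structure, are tame as well. There the maps in $\cS_K$ have domain $0$, and fixed points commute with direct sums. Finally, (a) implies tameness, so all the examples of \cite{BP22} are tame.
\end{example}

\section{Model structures on equivariant operads}\label{MODEL}

We now prove Theorem \ref{THMI} and discuss its sharpness.

\subsection{Existence and necessity}

\begin{proof}[Proof of Theorem \ref{THMI}(1)]
Apply Proposition \ref{KAN} to the functors $\O\mapsto\O(\vec C)^\Lambda$. By \eqref{ADJ}, their left adjoints are $A\mapsto\FF(S_{\vec C,\Lambda}\cdot A)$, with $G$ acting trivially on $A$. This operad corepresents $\O\mapsto\V(A,\O(\vec C))^\Lambda$. It is therefore small if $A$ is, since $\Lambda$-fixed points of sets commute with $\kappa$-filtered colimits for $\kappa>|\Lambda|$.

Let $\O\to\P$ be a relative cell complex on the maps $\FF(S_{\vec C,\Lambda}\cdot j)$ with $j\in J$, and let $\Lambda'\in\F$ stabilize $\vec D$. By Lemma \ref{FILT}, the map $\O(\vec D)\to\P(\vec D)$ is a relative $\cS_{\Lambda'}$-cell complex. Hence it is a weak equivalence on $\Lambda'$-fixed points.
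\end{proof}

\begin{proposition}\label{NEC}
Let $\fC=\{\mathfrak c,\mathfrak d\}$ with trivial $G$-action, and suppose that the $\F$-model structure on $\Op(\V)$ exists for some $\F$ with $G\in\F_0$. Then $Z\otimes_{\Sigma_n}j^{\otimes n}$ is a $G$-equivalence for every trivial cofibration $j\colon A\to B$ of $\V$, every $n\geq 1$ and every $Z\in\V^{G\times\Sigma_n}$.
\end{proposition}

\begin{proof}
For $W\in\V$, let $X_W\in\V^\G$ have value $Z$ at the $n$-ary profile $(\mathfrak c,\dots,\mathfrak c;\mathfrak d)$, value $W$ with trivial action at $(;\mathfrak c)$, and the initial object elsewhere. The map $\FF X_A\to\FF X_B$ is a pushout of $\FF(S_{(;\mathfrak c),G}\cdot j)$. By \eqref{ADJ} it has the left lifting property against all fibrations, so it is a weak equivalence.

Up to isomorphism, only one tree contributes to $\FF X_W(;\mathfrak d)$. It has an $n$-ary root vertex with a nullary vertex on each input, and its automorphism group is $\Sigma_n$. Thus $\FF X_W(;\mathfrak d)\cong Z\otimes_{\Sigma_n}W^{\otimes n}$ in $\V^G$. Every subgroup of $G$ lies in $\F_0$ and stabilizes $(;\mathfrak d)$, so the result follows.
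\end{proof}

\begin{proof}[Proof of Theorem \ref{THMI}(2)]
Part (1) gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is trivial. Proposition \ref{NEC} gives (c)$\Rightarrow$(d), and Proposition \ref{POWERS} gives (d)$\Rightarrow$(a) for tame $\V$.
\end{proof}

\subsection{Two counterexamples}

\begin{example}\label{SIGN}
Let $\mu=\{\pm1\}$ and $\V=\sSet^\mu$, with the convolution product $X\otimes Y=X\times_\mu Y$ and unit $\mu$. Let $\mathbb Q^-$ be the sign representation, and put $LX=\mathbb Q[X]\otimes_{\mathbb Q[\mu]}\mathbb Q^-$. This functor to simplicial vector spaces is strong symmetric monoidal, and preserves colimits and monomorphisms.

Take as weak equivalences the maps inverted by $\pi_*L$, and as generating cofibrations the maps $\mu\times(\partial\Delta^k\to\Delta^k)$. The weak equivalences form an accessible class which contains the underlying weak equivalences, and the monic ones are cellular. So Smith's theorem \cite[Thm.~1.7]{Bek00} gives a combinatorial model structure. It satisfies (iii) by the K\"unneth theorem.

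Let $j\colon A\to B$ be a trivial cofibration. Then $L(Z\otimes_{\Sigma_n}j^{\square n})$ is injective with cokernel $LZ\otimes_{\Sigma_n}(LB/LA)^{\otimes n}$, which is acyclic since we work over $\mathbb Q$. So the symmetric monoid axiom holds for the trivial group. Next, $\mu$ acts freely on $B\setminus A$. Hence, for $Z\in\V^K$, the $K$-fixed simplices outside the image of the monomorphism $Z\otimes j$ are those of $Z^K\times_\mu(B\setminus A)$. So $(Z\otimes j)^K$ is a pushout of $Z^K\otimes j$. Lemma \ref{SETLIKE} now gives (iv), and (ii) follows by Proposition \ref{KAN}.

However, let $E$ be a contractible free $\mu$-simplicial set. Then $\emptyset\to E$ is a trivial cofibration. A simplex $[x,y]$ of $E\otimes E$ is fixed by the transposition exactly when $y=\pm x$. So $(E\otimes E)^{\Sigma_2}$ consists of two copies of $E/\mu$ exchanged by $\mu$, and $\pi_0L$ of it is $\mathbb Q$. Apply Proposition \ref{NEC} with $n=2$, $G=\Sigma_2$ and $Z=\Sigma_2\cdot\mu$, on which $G$ and $\Sigma_2$ act by translation. It shows that the graph subgroup model structure on two-colored $G$-operads does not exist.
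\end{example}

\begin{example}\label{POSET}
Let $\bar{\mathbb N}=\{0<1<\dots<\infty\}$, and let $\V$ be the complete lattice $\{0,1\}\times\bar{\mathbb N}\times\{0,1,2\}\times\bar{\mathbb N}$. Put $z*y=z+y-1$ if $z,y>0$, and $z*y=0$ otherwise. Define
\[
(e,z,y,x)\otimes(e',z',y',x')=\big(ee',\ ez'\vee e'z,\ ey'\vee e'y,\ ex'\vee e'x\vee(z*y')\vee(z'*y)\big).
\]
This product is commutative, preserves joins in each variable, and has unit $\mathbf 1=(1,0,0,0)$. It is associative because any product of three elements with $e=0$ vanishes.

Give $\V$ the product of the following model structures. Each class is understood to contain the identities.
\begin{center}
\begin{tabular}{c|ccc}
factor & cofibrations & weak equivalences & fibrations\\\hline
$e$ & all & identities & all\\
$z$ & identities & all & all\\
$y$ & $1\to2$ & all & all except $1\to2$\\
$x$ & maps to $\infty$ & maps between finite elements & all
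\end{tabular}
\end{center}
Write $j$ for $(0,0,1,0)\to(0,0,2,0)$. Generating sets are $J=\{j\}$ and $I=\{0\to\mathbf 1,\ j,\ 0\to(0,0,0,\infty)\}$. A pushout product of two generators is an identity unless one of them is $0\to\mathbf 1$, so (iii) holds.

For $1\le z<\infty$, the map $(0,z,0,0)\otimes j$ is $(0,0,0,z)\to(0,0,0,z+1)$. The composite of these maps is not a weak equivalence, so the monoid axiom fails.

Nevertheless all $\F$-model structures exist. Put $\rho(e,z,y,x)=(e,z,\bar y,x+1)$, where $\bar0=0$ and $\bar1=\bar2=2$. Then $v\le\rho v$ and $\rho v\otimes\rho v'\le\rho(v\otimes v')$. So applying $\rho$ levelwise gives a map of operads $\O\to\rho\O$. All group actions in $\V$ are trivial and no level of $\rho\O$ has $y=1$. Hence $\rho\O$ has the extension property for the maps $\FF(S_{\vec C,\Lambda}\cdot j)$. Any relative cell complex $\O\to\P$ on these maps therefore satisfies $\O\le\P\le\rho\O$, and so is a levelwise weak equivalence. Proposition \ref{KAN} now applies.
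\end{example}

\section{Positive model structures}\label{POS}

The goal of this section is to prove Theorems \ref{THMII} and \ref{THMIII}. Both rest on the fixed point computation in Proposition \ref{FIX}.

\subsection{Fixed points of symmetric powers}

Consider functors from finite sets and bijections to pointed simplicial sets, with the product
\[
(X\odot Y)(U)=\bigvee_{U=U_0\amalg U_1}X(U_0)\wedge Y(U_1).
\]
The values on sets of size $m$ form \emph{level $m$}. Let $R$ be a commutative monoid for $\odot$ with $R(\emptyset)=S^0$, and write $\wedge$ for the tensor product of $R$-modules. The category of $R$-modules is setlike. If $R$ is the sphere spectrum, it is $\Sp$. If $R$ is constant at $S^0$, it is the category of pointed simplicial diagrams on the category $\Inj$ of finite sets and injections.

A \emph{flat cofibration} is a retract of a relative cell complex on the maps $R\odot i$, where $i$ is a monomorphism concentrated in a single level $m$. It is \emph{positive} if only levels $m\ge1$ are used. A module $D$ is \emph{flat} if $*\to D$ is a flat cofibration. Since $Z\wedge(R\odot X)\cong Z\odot X$, flat cofibrations are closed under pushout products, and each $Z\wedge-$ sends them to monomorphisms.

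Collapsing the positive levels gives a monoid map from $R$ to the unit of $\odot$. Base change along it is a strong symmetric monoidal functor $D\mapsto\bar D$. Explicitly, $\bar D_m$ is the quotient of $D_m$ by the part generated by lower levels.

\begin{lemma}\label{SPLIT}
Let $D$ be flat and $Z$ any $R$-module. In each level and simplicial degree there is a bijection of pointed sets $Z\wedge D\cong Z\odot\bar D$. It is natural for monomorphisms in $Z$ and automorphisms of $D$.
\end{lemma}

\begin{proof}
Let $\sk_mD$ be the submodule generated by the levels $\le m$, with $\sk_{-1}D=*$. We claim that $\sk_{m-1}D\to\sk_mD$ is a flat cofibration, and that the natural map from $R\odot\bar D_m$ to its cofiber is an isomorphism. Both statements pass to retracts, so let $D$ be a cell complex. A cell of level $m$ is attached along a map into level $m$, and contributes nothing to lower levels. So the cells of level $\le m$ form a subcomplex, which is $\sk_mD$. The cofiber has only cells of level $m$. As $R(\emptyset)=S^0$, it is free on its $m$-th level, which is $\bar D_m$. This proves the claim.

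It follows that the $Z\wedge\sk_mD$ form an exhaustive filtration of $Z\wedge D$ by subobjects, with quotients $Z\odot\bar D_m$. Send a non-base simplex to its image in the quotient at the stage where it first appears. This is a bijection, natural for automorphisms of $D$. It is natural for a monomorphism $Z'\to Z$ because the maps $Z'\odot\bar D_m\to Z\odot\bar D_m$ are injective.
\end{proof}

Part (1) of the next result is the familiar freeness property of positive cofibrations; compare \cite{Shi04,Har09,Per16}.

\begin{proposition}\label{FIX}
Let $j$ be a positive flat cofibration, $n\ge1$, and $Z$ an $R$-module with an action of $N\times\Sigma_n$, where $N$ is any group.
\begin{enumerate}[(1)]
\item $Z\wedge j^{\square n}$ is a monomorphism, and $\Sigma_n$ acts freely on the simplices outside its image.
\item The natural map of arrows $Z^N\wedge_{\Sigma_n}j^{\square n}\to(Z\wedge_{\Sigma_n}j^{\square n})^N$ is a pushout square.
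\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ be the cofiber of $j$. Then $j^{\square n}$ is a flat cofibration with cofiber $X^{\wedge n}$, so $Z\wedge j^{\square n}$ is a monomorphism with cofiber $Y=Z\wedge X^{\wedge n}$. In each simplicial degree, Lemma \ref{SPLIT} gives an $N\times\Sigma_n$-equivariant bijection
\[
Y(U)\cong\bigvee_{U=U_0\amalg\dots\amalg U_n}Z(U_0)\wedge\bar X(U_1)\wedge\dots\wedge\bar X(U_n).
\]
The group $N$ preserves each summand and acts only on $Z(U_0)$. By naturality for $Z^N\to Z$, we get $Y^N=Z^N\wedge X^{\wedge n}$.

By positivity $\bar X(\emptyset)=*$. So in any nontrivial summand the sets $U_1,\dots,U_n$ are nonempty, hence distinct. Since $\Sigma_n$ permutes them, the stabilizer in $N\times\Sigma_n$ of a non-base simplex is contained in $N\times1$. This proves (1).

Now suppose that $N$ fixes the $\Sigma_n$-orbit of a non-base simplex $y$. For each $g\in N$ some pair $(g,\sigma)$ then fixes $y$, and we have just seen that $\sigma=1$. Therefore
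\[
(Y/\Sigma_n)^N=Y^N/\Sigma_n=Z^N\wedge_{\Sigma_n}X^{\wedge n}.
\]
By Lemma \ref{SETLIKE}, the map in (2) is thus a map of monomorphisms which induces an isomorphism of cofibers. Such a square of pointed sets is a pushout.
\end{proof}

\subsection{Operads in equivariant spectra}

Let $H$ be a finite group. A map $f$ in $\Sp^H$ is a \emph{level equivalence} if $f(U)^K$ is a weak equivalence for all $K\le H$ and all finite $K$-sets $U$, where $K$ acts diagonally. We write \emph{genuine equivalence} for the $H$-stable equivalences with respect to a complete $H$-set universe, and call $X$ \emph{acyclic} if $*\to X$ is one. We use the following results of Hausmann \cite[\S\S4--6]{Hau17}.
\begin{enumerate}[label=(H\arabic*)]
\item The genuine equivalences are the weak equivalences of a stable left Bousfield localization of the flat level model structure on $\Sp^H$. They are also the weak equivalences of a cofibrantly generated model structure whose cofibrations are the underlying positive flat cofibrations. For $H=1$ this is our model structure on $\Sp$.
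\item Restriction and induction along subgroup inclusions preserve genuine equivalences.
\item Smashing with any $H$-spectrum preserves genuine equivalences between flat $H$-spectra.
\item The norm $N_K^H$ sends genuine equivalences between flat $K$-spectra to genuine equivalences between flat $H$-spectra.
\end{enumerate}
By (H1) and Remark \ref{LOCAL}, the monic genuine equivalences are cellular, and a monomorphism is a genuine equivalence exactly when its cofiber is acyclic.

The next proof follows the treatment of commutative rings in \cite[App.~B]{HHR16} and \cite[\S6]{Hau17}.

\begin{proposition}\label{ACYC}
Let $j$ in $\Sp^H$ be a positive flat cofibration and a genuine equivalence. For $n\ge1$ and $Z\in\Sp^{H\times\Sigma_n}$, the map $Z\wedge_{\Sigma_n}j^{\square n}$ is a monic genuine equivalence.
\end{proposition}

\begin{proof}
The map is monic by Proposition \ref{FIX}(1). Its cofiber is $Y/\Sigma_n$, where $Y=Z\wedge X^{\wedge n}$ and the cofiber $X$ of $j$ is flat and acyclic. Let $E$ be an $H\times\Sigma_n$-simplicial set whose fixed points are contractible for graph subgroups and empty for all other subgroups.

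Let $K\le H$ and let $U$ be a finite $K$-set. Then $\Sigma_n$ acts freely on $Y(U)$ away from the base point. So $E_+\wedge Y(U)\to Y(U)$ is a weak equivalence on the fixed points of every subgroup of $K\times\Sigma_n$, and its realization is an equivariant homotopy equivalence. Passing to orbits, $E_+\wedge_{\Sigma_n}Y\to Y/\Sigma_n$ is a level equivalence.

The skeleta of $E$ filter $E_+\wedge_{\Sigma_n}Y$. The quotients are wedges of suspensions of spectra $H_+\wedge_K(Y|_\Gamma)$, where $\Gamma\cong K$ is the graph of a homomorphism $K\to\Sigma_n$ with $K\le H$. By (H2) it suffices to show that $Y|_\Gamma$ is acyclic. If $\{1,\dots,n\}\cong\coprod_iK/K_i$ as a $K$-set, then
\[
Y|_\Gamma\cong Z|_\Gamma\wedge\bigwedge_iN_{K_i}^K(X|_{K_i}).
\]
There is at least one norm factor, and it is flat and acyclic by (H2) and (H4). Now apply (H3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMII}]
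(1) By Proposition \ref{FIX} and the case $H=1$ of Proposition \ref{ACYC}, the maps in $\cS_K$ are monic $K$-equivalences. Lemma \ref{SETLIKE} then gives the axiom.

(2) Apply Proposition \ref{KAN} to the functors
\[
U_{\vec C,\Lambda}\colon\Op(\Sp)\to\Sp^{\bar\Lambda},\qquad\O\mapsto\O(\vec C)^{\Lambda_0}.
\]
The left adjoint $L_{\vec C,\Lambda}$ restricts along $\Lambda\to\bar\Lambda$, left Kan extends to $\G$, and applies $\FF$. Smallness is automatic, as $\Op(\Sp)$ is locally presentable. Fix $\Lambda'\in\F$ stabilizing $\vec D$. Call a map of operads \emph{good} if it is levelwise monic and $U_{\vec D,\Lambda'}$ sends it to a genuine equivalence. Good maps are closed under retracts and, by Lemma \ref{SETLIKE}, under transfinite composites. So it suffices to show that pushouts of $L_{\vec C,\Lambda}j$ are good, for $j$ a trivial cofibration in $\Sp^{\bar\Lambda}$.

Put $j'=G_+\wedge_{\bar\Lambda}j$. By (H2), its restriction to any subgroup of $G$ is a positive flat cofibration and a genuine equivalence. Moreover $j$ is a wedge summand, hence a retract, of $j'|_{\bar\Lambda}$. By \eqref{ADJ}, the map $L_{\vec C,\Lambda}j$ is then a retract of $\FF(S_{\vec C,\Lambda}\cdot j')$. We may therefore consider a pushout $\O\to\P$ of the latter map.

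By Lemma \ref{FILT} and Proposition \ref{FIX}(1), this pushout is levelwise monic, and $\O(\vec D)\to\P(\vec D)$ is a composite of pushouts of monomorphisms $Z_n\wedge_{\Sigma_n}(j')^{\square n}$ in $\Sp^{\Lambda'}$. The group $N=\Lambda'_0$ acts trivially on $j'$, since it maps trivially to $G$. By Lemma \ref{SETLIKE} and Proposition \ref{FIX}(2), the map $\O(\vec D)^N\to\P(\vec D)^N$ is thus a composite of pushouts in $\Sp^{\Lambda'/N}$ of the maps $Z_n^N\wedge_{\Sigma_n}(j')^{\square n}$. These are monic genuine equivalences by Proposition \ref{ACYC}, so $\O\to\P$ is good.
\end{proof}

\begin{remark}\label{NONGRAPH}
For $G=1$, $\fC=\{\mathfrak c,\mathfrak d\}$ and $\F$ the family of all subgroups, there is no model structure created by the genuine positive flat structures on the $\Lambda$-spectra $\O(\vec C)$.

To see this, let $T$ be a free $\Sigma_2$-orbit and write $F_U$ for the free spectrum functor at level $U$. The map $F_{1\amalg T}S^T\to F_1S^0$ corepresenting $X(1)\to\Omega^TX(1\amalg T)$ is a genuine equivalence, so its mapping cone $W$ is positive flat and acyclic. The source is levelwise $\Sigma_2$-free away from the base point. On orbits the map is therefore equivalent to $(B\Sigma_2)_+\wedge F_1S^0\to F_1S^0$, and $W/\Sigma_2$ is not acyclic. Now take the free operad on the sphere spectrum placed at $(;\mathfrak c)$, and freely adjoin $W$ at $(\mathfrak c,\mathfrak c;\mathfrak d)$. This extension would be a trivial cofibration, but at $(;\mathfrak d)$ it is $*\to W/\Sigma_2$.
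\end{remark}

\subsection{Presentably symmetric monoidal \texorpdfstring{$\infty$}{infinity}-categories}

Let $\boxtimes$ be the convolution product on $\sSet^{\Inj}$. For a commutative monoid $M$, the slice $\V=\sSet^{\Inj}/M$ is closed symmetric monoidal and setlike. A simplicial set $P$ over $M(m)$ gives an object $F_mP=\Inj(m,-)\times P$ of $\V$, and $F_pP\boxtimes F_mQ\cong F_{p+m}(P\times Q)$.

Nikolaus and Sagave \cite[Thms.~1.1 and 2.5, and \S3]{NS17} present any given presentably symmetric monoidal $\infty$-category by such a $\V$, with a left Bousfield localization of their positive contravariant model structure. We use the following properties of it.
\begin{enumerate}[label=(N\arabic*)]
\item $\V$ is a combinatorial symmetric monoidal model category. Its cofibrations are generated by the maps $F_m(\partial\Delta^k\to\Delta^k)$ over $M$ with $m\ge1$. The set $J$ can be chosen to have cofibrant domains.
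\item $\V$ is a left Bousfield localization of the level model structure, whose weak equivalences are the contravariant equivalences over $M(m)$ in all levels $m\ge1$. (The cofibrations of the contravariant model structure on $\sSet/M(m)$ are the monomorphisms.)
\item For $m\ge1$ and $P$ over $M(m)$, the map $F_{1+m}P\to F_mP$ is a weak equivalence.
\end{enumerate}
Property (N3) holds by construction for simplices and their boundaries, and follows in general by induction over cells. By (N2) and Remark \ref{LOCAL}, the monic weak equivalences are cellular. Forgetting $M$ and adding base points sends cofibrations to positive flat cofibrations, so Proposition \ref{FIX} holds in $\V$.

\begin{lemma}\label{FLAT}
If $j$ is a trivial cofibration between cofibrant objects of $\V$, then $Z\boxtimes j$ is a weak equivalence for every $Z\in\V$.
\end{lemma}

\begin{proof}
We have $(Z\boxtimes F_mQ)(U)=\coprod_{\alpha\colon m\hookrightarrow U}Z(U\setminus\mathrm{im}\,\alpha)\times Q$. Contravariant equivalences are preserved by products with $Q$ and by pushforward along maps of the base \cite[Cor.~3.4 and Lemma~3.2]{NS17}. By induction over cells, $-\boxtimes X$ therefore preserves maps that are contravariant equivalences in all levels $m\ge0$, whenever $X$ is cofibrant. By the small object argument, we may thus assume that $Z$ is built from cells $i=F_p(\partial\Delta^k\to\Delta^k)$ with $p\ge0$.

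Then $Z\boxtimes j$ is a relative cell complex on the maps $i\square j$, and it suffices to show that these are trivial cofibrations. For $p\ge1$ this is (N1). For $p=0$, the formula for $F_0P\boxtimes F_mQ$ shows that $i\square j$ and $F_0P\boxtimes j$ are cofibrations. By (N3) and induction over cells, $F_1P\boxtimes X\to F_0P\boxtimes X$ is a weak equivalence for cofibrant $X$. Since $F_1P\boxtimes j$ is a trivial cofibration, so is $F_0P\boxtimes j$. Taking $P=\partial\Delta^k$ and $P=\Delta^k$, two-out-of-three shows that $i\square j$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMIII}]
Choose $J$ with cofibrant domains. Let $j\colon A\to B$ be in $J$ and $Z\in\V^{\Sigma_n}$. Then $j^{\square n}$ is a trivial cofibration between cofibrant objects, so $Z\boxtimes j^{\square n}$ is a monic weak equivalence by Lemma \ref{FLAT} and Proposition \ref{FIX}(1). The group $\Sigma_n$ acts freely on its target, by Proposition \ref{FIX}(1) for $\emptyset\to B$, and hence also on its source.

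An object of $\sSet/M(m)$ with a free $\Sigma_n$-action is projectively cofibrant. So the orbits of the source and target are homotopy orbits in the level model structure, and thus in $\V$. It follows that $Z\boxtimes_{\Sigma_n}j^{\square n}$ is a monic weak equivalence.

By Proposition \ref{FIX}(2), the maps in $\cS_K$ are now monic $K$-equivalences, for every group $K$. Lemma \ref{SETLIKE} gives the $K$-symmetric monoid axiom, and Theorem \ref{THMI}(1) finishes the proof.
\end{proof}

\begin{thebibliography}{HHR16}
\bibitem[BC20]{BC20} H.~\"O. Bay{\i}nd{\i}r and B.~Chorny, \emph{Admissible replacements for simplicial monoidal model categories}, arXiv:2008.00515.
\bibitem[Bek00]{Bek00} T.~Beke, \emph{Sheafifiable homotopy model categories}, Math. Proc. Cambridge Philos. Soc. 129 (2000).
\bibitem[BH15]{BH15} A.~J. Blumberg and M.~A. Hill, \emph{Operadic multiplications in equivariant spectra, norms, and transfers}, Adv. Math. 285 (2015).
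\bibitem[BP21]{BP21} P.~Bonventre and L.~A. Pereira, \emph{Genuine equivariant operads}, Adv. Math. 381 (2021).
\bibitem[BP22]{BP22} P.~Bonventre and L.~A. Pereira, \emph{Homotopy theory of equivariant operads with fixed colors}, Tunis. J. Math. 4 (2022); arXiv:1908.05440.
\bibitem[GV12]{GV12} J.~J. Guti\'errez and R.~M. Vogt, \emph{A model structure for coloured operads in symmetric spectra}, Math. Z. 270 (2012).
\bibitem[GW18]{GW18} J.~J. Guti\'errez and D.~White, \emph{Encoding equivariant commutativity via operads}, Algebr. Geom. Topol. 18 (2018).
\bibitem[Har09]{Har09} J.~E. Harper, \emph{Homotopy theory of modules over operads in symmetric spectra}, Algebr. Geom. Topol. 9 (2009); corrigendum, 15 (2015).
\bibitem[Hau17]{Hau17} M.~Hausmann, \emph{$G$-symmetric spectra, semistability and the multiplicative norm}, J. Pure Appl. Algebra 221 (2017); arXiv:1411.2290.
\bibitem[HHR16]{HHR16} M.~A. Hill, M.~J. Hopkins and D.~C. Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. 184 (2016).
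\bibitem[Hir03]{Hir03} P.~S. Hirschhorn, \emph{Model categories and their localizations}, Amer. Math. Soc., 2003.
\bibitem[NS17]{NS17} T.~Nikolaus and S.~Sagave, \emph{Presentably symmetric monoidal $\infty$-categories are represented by symmetric monoidal model categories}, Algebr. Geom. Topol. 17 (2017); arXiv:1506.01475.
\bibitem[Per16]{Per16} L.~A. Pereira, \emph{Cofibrancy of operadic constructions in positive symmetric spectra}, Homology Homotopy Appl. 18 (2016).
\bibitem[PS18]{PS18} D.~Pavlov and J.~Scholbach, \emph{Admissibility and rectification of colored symmetric operads}, J. Topol. 11 (2018).
\bibitem[PS19]{PS19} D.~Pavlov and J.~Scholbach, \emph{Symmetric operads in abstract symmetric spectra}, J. Inst. Math. Jussieu 18 (2019).
\bibitem[Shi04]{Shi04} B.~Shipley, \emph{A convenient model category for commutative ring spectra}, Contemp. Math. 346 (2004).
\bibitem[SS00]{SS00} S.~Schwede and B.~Shipley, \emph{Algebras and modules in monoidal model categories}, Proc. London Math. Soc. 80 (2000).
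\bibitem[WY18]{WY18} D.~White and D.~Yau, \emph{Bousfield localization and algebras over colored operads}, Appl. Categ. Structures 26 (2018).
\end{thebibliography}

\end{document}
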